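\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\pX}{\mathbf{X}}
\newcommand{\pR}{\mathbf{R}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Approximating Local Homology\\ with Two Explicit Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Skraba and Wang stated that the persistent local homology of a sampled
space is approximated by a pair of Vietoris-Rips filtrations, with error
$2\ep+\alpha+\alpha^2/r$ at scale $\alpha$. As printed, the statement
fails for a line segment. We prove it, with the same error and no added
hypothesis, once the subcomplex at scale $\alpha$ also takes in the sample
points closer than $\alpha/2$ to the boundary sphere. The proof consists
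of two explicit maps and four homotopies, and needs only the homotopy
invariance of homology. The same proof gives the statement exactly as
printed under a covering condition, which holds for well-sampled cones.
\end{abstract}

\section{Introduction}

A point cloud may come from a space that branches, has a boundary, or
changes dimension. Local homology detects such features by looking at the
space modulo everything outside a small ball. When only a sample is known,
one thickens the space and follows these relative groups as the thickness
grows. Our subject is the approximation of the resulting persistence module
by complexes that depend only on distances.

\noindent\textbf{Multi-scale local homology.}
Bendich et al.~\cite{BCEHM} introduced persistent local homology, and
Bendich, Wang and Mukherjee~\cite{BWM} used local homology to sort sample
points into strata. Both works compute with variants of Delaunay complexes.
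So do Kerber and S\"ols~\cite{KS}, who vary the thickness and the radius of
the ball together. Such complexes are expensive when the ambient dimension
is large.

\noindent\textbf{Vietoris-Rips approximations.}
Skraba and Wang~\cite{SW} proposed to use the Vietoris-Rips complex of the
sample, modulo the subcomplex spanned by the points outside the ball. Their
main theorem asserts an interleaving between this module and the
\emph{$\alpha$-filtration} of the space. Their argument treats the space
and the subspace separately. It involves a nerve lemma for a non-convex
cover, an estimate on how deep inside the ball two offsets can meet, a
passage through \v{C}ech complexes, and a diagram chase that reassembles
the pair.

Later work recovers the local homology groups themselves from Vietoris-Rips
pairs, for manifolds~\cite{DFW} and for stratified sets~\cite{Mil}. Closest
to this paper is Lemma~2 of Mileyko~\cite{Mil}. Using the nerve theorem and
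the five lemma, it factors maps between relative groups of offsets through
Vietoris-Rips pairs, shrinking the deleted ball in step with the scale. We
use the same shrinking. There the ball ends up smaller than it began, so
the lemma does not give an interleaving at a fixed radius.

\noindent\textbf{Contributions.}
The main theorem of~\cite{SW} cannot be proved as printed, because it is
false. We give a short proof of a corrected statement and of a conditional
form of the printed one.
\begin{itemize}
\item If the subcomplex is allowed to grow into the ball, the interleaving
holds for every space and every $\ep$-sample, with the error stated
in~\cite{SW} (Theorem~\ref{thm:main}). The sample may be noisy, and the
term $\alpha^2/r$ may be replaced by any positive constant.
\item A correction of this kind is unavoidable: on a line segment, no
subcomplex with a fixed vertex set works (Proposition~\ref{prop:counter}).
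\item The original complexes and the original error are valid whenever the
outside sample points cover the outside part of each offset
(Theorem~\ref{thm:fixed}).
\end{itemize}
Both theorems are instances of one argument, Theorem~\ref{thm:general},
which uses none of the lemmas of~\cite{SW}. Its two maps come from familiar
ones. The first is the partition-of-unity map from the proof of the nerve
theorem~\cite[Section 4.G]{Hat}. The second is the affine map from a
Vietoris-Rips pair to Euclidean space, used by de Silva and
Ghrist~\cite{dSG} for sensor coverage. We follow the affine map by a radial
push that restores the radius of the ball, and we work with pairs from the
start.

\section{Background}
\label{sec:background}

We use singular homology over a field; see~\cite{Hat}. Homotopic maps of
pairs induce the same map on homology, and on simplicial pairs singular and
simplicial homology agree. All statements attributed to~\cite{SW} refer to
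its arXiv version of June 2012.

\noindent\textbf{Persistence Modules.}
A persistence module $M$ consists of vector spaces $M_\alpha$, $\alpha>0$,
and compatible \emph{structure maps} $M_\alpha\to M_\beta$ for
$\alpha\le\beta$. Fix $r>0$ and a nondecreasing function $\phi$ with
$\phi(\alpha)\ge\alpha$. Modules $M$ and $N$ are \emph{$\phi$-interleaved
below $r$} if there are linear maps
\[
M_\alpha\to N_{\phi(\alpha)},\qquad N_\alpha\to M_{\phi(\alpha)}
\qquad(\phi(\alpha)<r)
\]
that commute with the structure maps, and whose composites
$M_\alpha\to M_{\phi(\phi(\alpha))}$ and
$N_\alpha\to N_{\phi(\phi(\alpha))}$ are structure maps whenever
$\phi(\phi(\alpha))<r$. This is the usual notion~\cite{CCGGO,BdSS}, applied
to the modules set to zero from $r$ on. We read the phrase
``$e(\alpha)$-interleaved for $\alpha<r$'' of~\cite{SW} in this sense, with
$\phi(\alpha)=\alpha+e(\alpha)$. The error claimed there corresponds to
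\[
\phi_0(\alpha)=2\alpha+2\ep+\alpha^2/r .
\]

\noindent\textbf{Local Homology.}
Let $\X\subseteq\R^d$, and place the point under study at the origin. Write
$B_s=\{y:|y|\le s\}$ and $B^s=\{y:|y|\ge s\}$. For $Y\subseteq\R^d$ let
$Y_\alpha=\{y:d(y,Y)\le\alpha\}$. The \emph{$\alpha$-filtration} is the
module $\{\Hg(\pX(\alpha))\}$ of the pairs
\[
\pX(\alpha)=(\X_\alpha,\ \X_\alpha\cap B^r)
           =(\X_\alpha,\ \X_\alpha-\operatorname{int}B_r).
\]
Throughout, $L$ is an \emph{$\ep$-sample} of $\X$: a finite set with
$\X\subseteq L_\ep$ and $L\subseteq\X_\ep$. This includes the noise-free
case $L\subseteq\X$ of~\cite{SW}. By the triangle inequality,
\begin{equation}
\label{eq:sample}
d(y,L)\le\alpha+\ep\qquad\text{for all }y\in\X_\alpha .
\end{equation}

\noindent\textbf{Vietoris-Rips Complexes.}
Let $\Delta$ be the simplex of all probability vectors $z=(z_p)_{p\in L}$,
and let $\supp z=\{p:z_p>0\}$. For $P\subseteq L$ and $a>0$, the
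Vietoris-Rips complex $\Rips_a(P)\subseteq\Delta$ consists of those $z$
whose support lies in $P$ and has diameter less than $a$. (Section
\ref{sec:alpha} is equally valid with ``at most $a$''.) The definition gives
the following rule.
\begin{itemize}
\item[$(*)$] If $\supp z$ and $\supp z'$ lie in one open ball of radius
$a/2$, then the segment from $z$ to $z'$ lies in $\Rips_a(L)$. If both
supports also lie in $P$, the segment lies in $\Rips_a(P)$.
\end{itemize}

\section{Approximating Local Homology: $\alpha$-Filtration}
\label{sec:alpha}

Fix a nondecreasing function $\phi$ with $\phi(\alpha)>2\alpha+2\ep$ for
all $\alpha>0$, for instance $\phi_0$. We consider pairs
\[
\pR(a)=(\Rips_a(L),\ \Rips_a(P_a)),
\]
where the sets $P_a\subseteq L$ are nondecreasing in $a$ and satisfy two
conditions.
\begin{itemize}
\item[(A)] Every $p\in P_a$ has $|p|>r-a/2$.
\item[(B)] If $a=\phi(\alpha)<r$, every point of $\X_\alpha\cap B^r$ is at
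distance less than $a/2$ from some point of $P_a$.
\end{itemize}
The proof has three steps.
\begin{itemize}
\item Using (B), we map an offset into a Vietoris-Rips pair.
\item Using (A), we map a Vietoris-Rips pair into an offset.
\item Neither map moves points far, so the interleaving diagrams commute up
to homotopy.
\end{itemize}

\begin{lemma}
\label{lem:rho}
If $a=\phi(\alpha)<r$, there is a continuous map of pairs
$\rho_\alpha:\pX(\alpha)\to\pR(a)$ such that $|y-p|<a/2$ for all
$p\in\supp\rho_\alpha(y)$.
\end{lemma}

\begin{proof}
Write $t_+=\max(t,0)$. For $y\in\X_\alpha$ and $p\in L$ put
\[
w_p(y)=
\begin{cases}
(a/2-|y-p|)_+ & \text{if }p\in P_a,\\
(a/2-|y-p|)_+\,(r-|y|)_+ & \text{if }p\notin P_a .
\end{cases}
\]
If $|y|<r$, some weight is positive by \eqref{eq:sample}, since
$\alpha+\ep<a/2$. If $|y|\ge r$, some weight is positive by (B), and all
weights outside $P_a$ vanish. Let $\rho_\alpha(y)$ be the vector of weights
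divided by their sum. Its support lies in the open ball of radius $a/2$
about $y$, and lies in $P_a$ when $y\in B^r$. Now apply $(*)$. \qed
\end{proof}

For the opposite direction, define the affine map $\pi:\Delta\to\R^d$ and,
for $0\le s<r$, the \emph{radial push} $T_s:\R^d\to\R^d$ by
\[
\pi(z)=\sum_{p\in L}z_p\,p,\qquad
T_s(y)=y+\frac{s\,y}{\max(|y|,\,r-s)} .
\]
The push is continuous in $(s,y)$, and $T_0$ is the identity. Moreover,
\begin{equation}
\label{eq:push}
|T_s(y)-y|\le s\qquad\text{and}\qquad T_s(B^{r-s})\subseteq B^r ,
\end{equation}
the latter because $|T_s(y)|=|y|+s$ on $B^{r-s}$.

\begin{lemma}
\label{lem:psi}
If $0<a<r/2$, then $\psi_a=T_a\circ\pi$ is a map of pairs
$\pR(a)\to\pX(2a+\ep)$, and $|\psi_a(z)-p|\le2a$ for all $z\in\Rips_a(L)$
and $p\in\supp z$.
\end{lemma}

\begin{proof}
The ball of radius $a$ about $p\in\supp z$ contains $\supp z$, hence
$\pi(z)$. By \eqref{eq:push} we get $|\psi_a(z)-p|\le2a$, and so
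$\psi_a(z)\in\X_{2a+\ep}$.

Now let $z\in\Rips_a(P_a)$. For $p,q\in\supp z$, condition (A) gives
\[
\langle p,q\rangle=\tfrac12\bigl(|p|^2+|q|^2-|p-q|^2\bigr)
\ge(r-a/2)^2-a^2/2\ge(r-a)^2 ,
\]
where the last inequality is equivalent to $a\le4r/5$. Hence
$|\pi(z)|^2=\sum_{p,q}z_pz_q\langle p,q\rangle\ge(r-a)^2$, and
$\psi_a(z)\in B^r$ by \eqref{eq:push}. \qed
\end{proof}

\begin{theorem}
\label{thm:general}
Under \textup{(A)} and \textup{(B)}, the modules $\{\Hg(\pR(a))\}$ and
$\{\Hg(\pX(\alpha))\}$ are $\phi$-interleaved below $r$.
\end{theorem}

\begin{proof}
If $\phi(a)<r$, then $a<r/2$ and $2a+\ep\le\phi(a)$. So the lemmas provide
maps $\rho_\alpha:\pX(\alpha)\to\pR(\phi(\alpha))$ and
$\psi_a:\pR(a)\to\pX(\phi(a))$ whenever the target index is below $r$. It
suffices to give a homotopy of pairs for each of the four interleaving
diagrams.

\smallskip\noindent\emph{1. $\rho$ commutes with inclusions.}
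Let $\alpha\le\beta$, $b=\phi(\beta)<r$ and $y\in\X_\alpha$. The supports
of $\rho_\alpha(y)$ and $\rho_\beta(y)$ lie in the open ball of radius
$b/2$ about $y$, and lie in $P_b$ if $y\in B^r$. By $(*)$, the
straight-line homotopy between $\rho_\alpha$ and $\rho_\beta$ is a homotopy
of maps $\pX(\alpha)\to\pR(b)$.

\smallskip\noindent\emph{2. $\psi$ commutes with inclusions.}
Let $a\le b$ and $\phi(b)<r$. The maps $\psi_s$, $a\le s\le b$, form a
homotopy of maps $\pR(a)\to\pX(\phi(b))$ from $\psi_a$ to $\psi_b$.

\smallskip\noindent\emph{3. $\rho\circ\psi$ is homotopic to the inclusion.}
Let $\beta=\phi(a)$, $b=\phi(\beta)<r$, $z\in\Rips_a(L)$ and $y=\psi_a(z)$.
Since $2a<\beta<b/2$, Lemma~\ref{lem:psi} puts $\supp z$ in the open ball
of radius $b/2$ about $y$. Lemma~\ref{lem:rho} puts $\supp\rho_\beta(y)$ in
the same ball. If $z\in\Rips_a(P_a)$, then $y\in B^r$, so both supports lie
in $P_b$. By $(*)$, the straight-line homotopy from the inclusion to
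$\rho_\beta\circ\psi_a$ is a homotopy of maps $\pR(a)\to\pR(b)$.

\smallskip\noindent\emph{4. $\psi\circ\rho$ is homotopic to the inclusion.}
Let $a=\phi(\alpha)$ and $\phi(a)<r$. For $y\in\X_\alpha$, the point
$y'=\pi(\rho_\alpha(y))$ is a convex combination of points within $a/2$ of
$y$, so $|y'-y|\le a/2$. Put
\[
h_t(y)=T_{ta}\bigl(y+t(y'-y)\bigr),\qquad 0\le t\le1 .
\]
Then $h_0$ is the inclusion and $h_1=\psi_a\circ\rho_\alpha$. By
\eqref{eq:push}, $d(h_t(y),\X)\le\alpha+a/2+a\le2a<\phi(a)$. If $y\in B^r$,
then $|y+t(y'-y)|\ge r-ta$, so $h_t(y)\in B^r$, again by \eqref{eq:push}.
Thus $h_t$ is a homotopy of maps $\pX(\alpha)\to\pX(\phi(a))$. \qed
\end{proof}

For the main theorem we take the largest sets that (A) allows,
\[
\tilde L(a)=\{p\in L: p\notin B_{r-a/2}\}.
\]

\begin{theorem}
\label{thm:main}
Let $L$ be an $\ep$-sample of $\X\subseteq\R^d$. The module
$\{\Hg(\Rips_\alpha(L),\Rips_\alpha(\tilde L(\alpha)))\}$ and the
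$\alpha$-filtration are $(2\ep+\alpha+\alpha^2/r)$-interleaved for
$\alpha<r$. They are also $(2\ep+\alpha+\eta)$-interleaved for $\alpha<r$,
for every $\eta>0$.
\end{theorem}

\begin{proof}
Take $P_a=\tilde L(a)$, and $\phi=\phi_0$ or
$\phi(\alpha)=2\alpha+2\ep+\eta$. Condition (A) holds by definition. For
(B), let $a=\phi(\alpha)$ and $y\in\X_\alpha\cap B^r$. By
\eqref{eq:sample}, some $p\in L$ has $|y-p|<a/2$. Then $|p|>r-a/2$, so
$p\in\tilde L(a)$. Theorem~\ref{thm:general} applies. \qed
\end{proof}

\noindent\textbf{Computation.}
Add a vertex $\omega$ to $L$, and give the edge $p\omega$ the length
$2(r-|p|)_+$. The clique complex of the edges shorter than $a$ is
$\Rips_a(L)$ with a cone attached over $\Rips_a(\tilde L(a))$. By the usual
coning construction~\cite[Section 2.1]{Hat}, its reduced persistent
homology is the module of Theorem~\ref{thm:main}. The corrected module is
therefore computed by ordinary persistence, from a matrix of edge lengths
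with one extra row and column.

\section{Approximating Local Homology: Fixed Subsamples}
\label{sec:fixed}

The main theorem of~\cite{SW} is the first assertion of
Theorem~\ref{thm:main}, with the fixed set
$\tilde L=\{p\in L:p\notin B_r\}$ in place of $\tilde L(\alpha)$. The
difficulty is that an offset can cross the sphere $\partial B_r$ at a place
where $\X$ itself does not.

\begin{proposition}
\label{prop:counter}
Let $\X=[-2,\,0.9]\subset\R$, $r=1$ and $0<\ep\le0.01$. Let $L\subset\X$ be
any $\ep$-sample and $P$ any subset of $L$. Then the modules
$M_\alpha=\Hg_1(\pX(\alpha))$ and $N_a=\Hg_1(\Rips_a(L),\Rips_a(P))$ are
not $\phi_0$-interleaved below $r$.
\end{proposition}

\begin{proof}
For $\alpha<0.1$, both spaces in $\pX(\alpha)$ are intervals, so
$M_\alpha=0$. For $\alpha\ge0.1$, the segment $[-1,1]$ is a relative cycle,
and it is nonzero even in $\Hg_1(\R,B^1)$. So $M_{0.1}\to M_\beta$ is
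nonzero for every $\beta\ge0.1$.

Next, $N_a\to N_b$ is onto whenever $2\ep<a\le b$. Indeed, the sample
points on an edge of $\Rips_b(L)$ span a simplex, so modulo boundaries the
edge is a sum of edges between consecutive sample points. These have length
at most $2\ep$ and lie in $\Rips_a(L)$. Rewriting a relative cycle in this
way leaves its boundary, a $0$-chain on $P$, unchanged.

Suppose there is an interleaving. Take $a=0.03$ and $b=\phi_0(0.1)$. Then
$\phi_0(a)<0.1$, $b\le0.23$ and $\phi_0(b)<1$. The surjection $N_a\to N_b$
factors through $M_{\phi_0(a)}=0$, so $N_b=0$. But the nonzero map
$M_{0.1}\to M_{\phi_0(b)}$ factors through $N_b$, a contradiction. \qed
\end{proof}

For $P=\tilde L$ the failure does not depend on the precise form of the
error. Here $\tilde L$ is an initial segment of the ordered sample, and a
chain of consecutive edges with boundary in $\tilde L$ has all its vertices
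in $\tilde L$. So $N_a=0$ for all $a>2\ep$, while $M$ has a class that
lives from $0.1$ on.

The step of~\cite{SW} that breaks is the comparison of the two subspace
filtrations, which relies on the inclusion
\begin{equation}
\label{eq:incl}
\X_\alpha\cap B^r\subseteq\tilde L_{\alpha+2\ep}.
\end{equation}
In our example the point $1$ belongs to $\X_{0.1}\cap B^1$ and is farther
than $2$ from $\tilde L$. Once a covering property of this kind is assumed,
the printed statement follows from Section~\ref{sec:alpha}.

\begin{theorem}
\label{thm:fixed}
Let $L$ be an $\ep$-sample of $\X$. Suppose that, whenever
$\phi_0(\alpha)<r$, every point of $\X_\alpha\cap B^r$ is at distance less
than $\alpha+\ep+\alpha^2/(2r)$ from some point of $\tilde L$. Then
$\{\Hg(\Rips_\alpha(L),\Rips_\alpha(\tilde L))\}$ and the
$\alpha$-filtration are $(2\ep+\alpha+\alpha^2/r)$-interleaved for
$\alpha<r$.
\end{theorem}

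\begin{proof}
Apply Theorem~\ref{thm:general} with $\phi=\phi_0$ and $P_a=\tilde L$.
Condition (A) is immediate, and (B) is the hypothesis. \qed
\end{proof}

The hypothesis holds if $\X$ is a compact set that is a cone inside $B_r$,
and $\tilde L$ covers $\X\cap B^r$ to within $\ep$
(Appendix~\ref{app:cone}). If only \eqref{eq:incl} is assumed, the theorem
applies with $2\ep$ in place of $\ep$ and gives the error
$4\ep+\alpha+\alpha^2/r$. Some such loss is necessary
(Appendix~\ref{app:loss}).

\section{Discussion}

We have approximated the $\alpha$-filtration by comparing pairs directly.
Since the diagrams commute up to homotopy, the result holds with any
coefficients, and needs neither tameness nor a good-pair assumption. The
second approximation theorem of~\cite{SW}, on the $r$-filtration, is a
separate statement that we have not treated.

Two questions remain. How small can the shift from the Vietoris-Rips pair
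to the offset be made? Lemma~\ref{lem:psi} aims only at the error claimed
in~\cite{SW}. And which spaces, besides cones, admit a good approximation
with the fixed set $\tilde L$?

\appendix

\section{Details on the Covering Condition}

\subsection{Cones}
\label{app:cone}

\begin{lemma}
Let $\X$ be compact, with $rq/|q|\in\X$ for every $q\in\X$ such that
$0<|q|<r$. If $\X\cap B^r\subseteq\tilde L_\ep$, the hypothesis of
Theorem~\ref{thm:fixed} holds.
\end{lemma}

\begin{proof}
Let $0<\alpha<r$ and $y\in\X_\alpha\cap B^r$. It suffices to find
$q'\in\X\cap B^r$ with $|y-q'|<\alpha+\alpha^2/(2r)$. Choose $q\in\X$ with
$|y-q|\le\alpha$. If $|q|\ge r$, take $q'=q$.

Otherwise $q=tu$ with $|u|=1$ and $0<t<r$, because $|y|>\alpha$. Take
$q'=ru$. Put $c=\langle y,u\rangle$ and $h^2=|y|^2-c^2$, so that
$|y-su|^2=h^2+(c-s)^2$ for all $s$. Setting $s=t$ gives $h^2\le\alpha^2$,
and it gives $c>0$ because $|y-q|<|y|$. If $c\ge r$, then
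$|y-q'|\le|y-q|\le\alpha$. If $c<r$, then
$r-c=(r^2-c^2)/(r+c)\le h^2/r$, and hence
\[
|y-q'|^2\le\alpha^2+\frac{\alpha^4}{r^2}
<\alpha^2+\frac{\alpha^3}{r}
<\Bigl(\alpha+\frac{\alpha^2}{2r}\Bigr)^2 ,
\]
as required. \qed
\end{proof}

\subsection{Inclusion \eqref{eq:incl} Does Not Give the Printed Error}
\label{app:loss}

Take $r=1$, $\ep=0.01$, $\X=[-2,1]\cup\{1.02\}\subset\R$ and
\[
L=\{-1.99,\,-1.97,\,\dots,\,0.97,\,0.99\}\cup\{1.02\}.
\]
Then $L$ is an $\ep$-sample of $\X$. The set $\X_\alpha\cap B^1$ lies in
$[-2-\alpha,-1]\cup[1,1.02+\alpha]$, so \eqref{eq:incl} holds for every
$\alpha$. The segment $[-1,1]$ gives a class in $\Hg_1(\pX(\alpha))$ that
is nonzero for every $\alpha$.

Let $\alpha=0.001$ and $a=\phi_0(\alpha)$, so that $0.02<a<0.03$ and
$\phi_0(a)<1$. The complex $\Rips_a(L)$ is a path together with the
isolated vertex $1.02$. The subcomplex $\Rips_a(\tilde L)$ is a subpath
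together with the same vertex. Hence
$\Hg_1(\Rips_a(L),\Rips_a(\tilde L))=0$. The nonzero map
$\Hg_1(\pX(\alpha))\to\Hg_1(\pX(\phi_0(a)))$ cannot factor through this
group, so there is no $\phi_0$-interleaving.

\end{document}
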